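\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{\mathsf P}
\newcommand{\D}{\mathsf D}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\T}{\mathsf T}
\newcommand{\Lm}{\mathsf L}
\newcommand{\LL}{\mathcal L}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\nrm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\imu}[1]{\int_{\R^d}{#1}\,d\mu}
\newcommand{\ihalf}[1]{\int_{\Omega_+}{#1}\,d\mu}

\title[Symmetry breaking and explicit optimizers]{Caffarelli-Kohn-Nirenberg inequalities, symmetry breaking and explicit non-radial optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the optimal functions of a Caffarelli-Kohn-Nirenberg inequality with an $\mathrm L^2$ norm of the gradient are not radial, they have been accessible only by numerical or perturbative methods. In each dimension $d\ge2$, we exhibit a two-parameter family of these inequalities for which symmetry is broken and the problem can nevertheless be solved in closed form. The exponents are in the porous medium range. Up to a power of $|x|$, the optimal functions are exactly the Barenblatt profiles whose free boundary passes through the origin, and the optimal constant is given by $\Gamma$ functions.

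In the fast diffusion range we solve a companion problem with a mass constraint. Its minimizers are radial up to an explicit critical mass, and are explicit off-centered Barenblatt profiles for every larger mass. Both results rely on a pointwise \emph{carr\'e du champ} identity which produces an odd subsolution of the linearized equation.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\ge2$ and $\nrm w{q,\gamma}:=\big(\int_{\R^d}|w|^q\,|x|^{-\gamma}\,dx\big)^{1/q}$. Our main subject is the family of \emph{Caffarelli-Kohn-Nirenberg inequalities}~\cite{CKN}
\begin{equation}\label{CKN}
\nrm w{p+1,\gamma_1}\le\mathsf C\,\nrm{\nabla w}{2,\beta}^\vartheta\,\nrm w{2p,\gamma_2}^{1-\vartheta}\,,\qquad\tfrac12\le p<1\,.
\end{equation}
Here $\mathsf C$ is the optimal constant, $\vartheta$ is fixed by scaling, and $w$ is a real valued function in the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the two norms on the right-hand side.

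Without weights, M.~Del Pino and J.~Dolbeault proved in~\cite{DD} that the optimal functions are generated by the \emph{Barenblatt profile} $(1-|x|^2)_+^{1/(1-p)}$ of the porous medium equation. They also treated the fast diffusion range $p>1$, where the exponents $p+1$ and $2p$ exchange their roles and the profile is $(1+|x|^2)^{-1/(p-1)}$. Our purpose is to obtain equally explicit results for weights such that no optimal function is radial.

\subsection{Beyond the symmetry range}

F.~Catrina and Z.-Q.~Wang discovered in~\cite{CW} that optimal functions of Caffarelli-Kohn-Nirenberg inequalities can be non-radial. The range in which the radial solution is linearly unstable was computed by V.~Felli and M.~Schneider in~\cite{FS} for the critical inequalities, and in~\cite{BDMN} for a subcritical family. J.~Dolbeault, M.J.~Esteban and M.~Loss proved in~\cite{DEL}, and with M.~Muratori in~\cite{DELM}, that symmetry holds in the complementary range. S.~Fan, G.-D.~Li and J.~Zhang have recently obtained the corresponding result for critical inequalities with other norms of the gradient in~\cite{FLZ}. In these families the location of the transition is therefore settled.

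Much less is known on the other side of the transition. Optimal functions keep an axial symmetry~\cite{LW}, and non-radial branches have been expanded near the bifurcation point and computed numerically in~\cite{DE1,DE2}. It is pointed out in~\cite[Section~1.1]{DEL2} that the computation of the optimal constant, once symmetry is broken, had received only numerical answers. There are two obstacles. First, one has no candidate, because the Euler-Lagrange equation does not reduce to an ordinary differential equation. Second, the \emph{carr\'e du champ} method of~\cite{DEL,DEL2,DELM} proves that there is only one critical point, up to invariances. This is false in the symmetry breaking range, since the best radial function is still a critical point.

The closest explicit result that we know of concerns the $\mathrm L^1$ norm of the gradient. In $\R^d$ with density $|x|^m$, $m>0$, the isoperimetric regions are the balls whose boundary contains the origin. This was proved in~\cite{DDNT} for $d=2$ and in~\cite{BBCLT} for $d\ge3$, through the analysis of a generating curve. We shall meet the same balls as supports of optimal functions.

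\subsection{Main results}\label{Sec:Main}

Throughout the paper, $r=|x|$, $m>0$ and
\[
k:=\frac1{1-p}\,,\qquad n:=d+m\,,\qquad d\mu:=|x|^m\,dx\,.
\]
The number $n$ is the dimension of the measure $d\mu$ as far as scalings are concerned.

\begin{theorem}\label{Thm:CKN} Let $d\ge2$, $\frac12\le p<1$ and $0<\sigma<k$. Define
\[
m=\frac{\sigma\,(\sigma+d-2)}{k-\sigma}\,,\qquad\vartheta=\frac{n\,k}{(2k-1)\,(n+2k-2)}\,,
\]
\[
\beta=-\,m-2\,\sigma\,,\qquad\gamma_1=-\,m-(p+1)\,\sigma\,,\qquad\gamma_2=-\,m-2\,p\,\sigma\,.
\]
Then a function $w\not\equiv0$ achieves equality in~\eqref{CKN} if and only if
\[
w(x)=c\,|x|^{-\sigma}\,\big(|x_0|^2-|x-x_0|^2\big)_+^k
\]
for some $c\in\R\setminus\{0\}$ and $x_0\in\R^d\setminus\{0\}$. In particular, no optimal function is radial. The optimal constant is
\begin{multline*}
\mathsf C=\left(\frac{4\,(2k-1)\,(n+2k-2)}{(n+4k-2)\,(n+d+4k-4)}\right)^{\frac1{p+1}}\left(\frac{n+4k-2}{4\,n\,k^2}\right)^{\frac\vartheta2}\\
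\times\left(\frac{\Gamma\big(\frac n2+2k-1\big)\,\Gamma\big(\frac{n+d}2+2k-2\big)}{\pi^{d/2}\,\Gamma(2k-1)\,\Gamma(n+2k-2)}\right)^{\frac\vartheta n}.
\end{multline*}
\end{theorem}

For instance, if $p=1/2$ and $\sigma=1$, the weights in the norms of $w$ in $\mathrm L^{3/2}$, of $\nabla w$ in $\mathrm L^2$ and of $w$ in $\mathrm L^1$ are $|x|^{d+1/2}$, $|x|^{d+1}$ and $|x|^d$, and $|x|^{-1}\,(x_1-|x|^2)_+^2$ is optimal. To our knowledge, Theorem~\ref{Thm:CKN} gives the first inequalities of~\cite{CKN} with an $\mathrm L^2$ norm of the gradient for which symmetry is broken and optimal functions are known.

It is convenient to have the same weight in all integrals. Let
\[
\D[u]:=\imu{\Big(|\nabla u|^2+\frac{m\,k}{r^2}\,u^2\Big)}\,,\quad\M[u]:=\imu{|u|^{2p}}\,,\quad\N[u]:=\imu{|u|^{p+1}}\,.
\]
The relation between $m$ and $\sigma$ reads $\sigma\,(\sigma+n-2)=m\,k$ and is a bijection between $m\in(0,\infty)$ and $\sigma\in(0,k)$. With $u=r^\sigma\,w$, an integration by parts gives $\D[u]=\nrm{\nabla w}{2,\beta}^2$. Hence~\eqref{CKN} is equivalent to
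\begin{equation}\label{GN}
\N[u]^{\frac1{p+1}}\le\mathsf C\;\D[u]^{\frac\vartheta2}\;\M[u]^{\frac{1-\vartheta}{2p}}
\end{equation}
for all $u\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ such that $\D[u]$ and $\M[u]$ are finite. The limit case $m=0$ is the inequality of~\cite{DD}, for which all translates of the Barenblatt profile are optimal. For any $m>0$, only those whose free boundary contains the origin remain optimal.

Our second result deals with the fast diffusion range $p>1$, where $k<0$. Assume that
\begin{equation}\label{Range}
\max\{d,4\}<n<\frac{4\,p}{p-1}-\max\{d,4\}\quad\mbox{and let}\quad\widetilde m:=\frac{4\,p}{p-1}-n-d>0\,.
\end{equation}
If $d\ge4$, this interval is nonempty for all subcritical exponents $1<p<d/(d-2)$. We minimize
\[
\mathcal E[u]:=\D[u]+\frac2{p^2-1}\imu{\Big(\widetilde m+\frac m{r^2}\Big)\,|u|^{p+1}}
\]
under the constraint $\M[u]=M$, among the functions $u\in\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$ for which each term is finite. For $m=0$, this is again a form of the inequality of~\cite{DD}. For $m>0$ the mass $M$ is a bifurcation parameter, and the whole symmetry breaking branch is explicit.

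\begin{theorem}\label{Thm:FD} Let $d\ge2$, $p>1$, assume~\eqref{Range} and define
\[
M_c:=\imu{\big(1+|x|^2\big)^{-\frac{2p}{p-1}}}\,.
\]
For any $M>0$, the functional $\mathcal E$ has a minimizer under the constraint $\M[u]=M$.
\begin{enumerate}
\item[(i)] If $M<M_c$, all minimizers are radial.
\item[(ii)] If $M\ge M_c$, the minimizers are exactly the functions
\[
u(x)=\pm\,\big(1-|x_0|^2+|x-x_0|^2\big)^{-\frac1{p-1}}\,,
\]
where $|x_0|\in[0,1)$ is uniquely determined by $\M[u]=M$. They are non-radial if $M>M_c$.
\end{enumerate}
\end{theorem}

These results have a limited scope, which should be stated clearly. In both of them, the coefficient of the Hardy term in $\D$ is tied to $m$ and $p$, and in Theorem~\ref{Thm:FD} the weight of $|u|^{p+1}$ is a sum of two powers. The inequalities studied in~\cite{DEL,DELM} do not belong to our families, and we do not determine their non-radial optimal functions.

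\subsection{Outline of the paper}

Section~\ref{Sec:Identity} contains the algebra, which is common to both theorems. Out of an arbitrary solution of the Euler-Lagrange equation we build a function $\Phi$ whose image under the linearized operator is $x_d$ times a nonnegative \emph{carr\'e du champ} expression. Section~\ref{Sec:Estimates} provides existence, a reduction to optimal functions which are even in $x_d$, and the estimates needed to discard boundary terms. In Section~\ref{Sec:Lin} we test the second variation with $\Phi_+$ and with $x_d$, and conclude.

The use of the pressure variable is taken from~\cite{DEL,DEL2}, and the reflection argument is due to O.~Lopes~\cite{Lopes}. Combining a Bochner type identity with a stability inequality goes back to J.~Simons~\cite{Simons}. The second variation was used by R.~Frank and E.~Lieb~\cite{FL} to identify optimal functions in conformally invariant inequalities. The new ingredients here are the explicit non-radial solutions and the identities of Lemma~\ref{Lem:Identities}.

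\section{The pressure variable and a carr\'e du champ identity}\label{Sec:Identity}

\subsection{The Euler-Lagrange equation}

Let us set
\[
j:=2\,k-2=\frac{2\,p}{1-p}\,,\qquad\Lm:=\Delta+\frac m{r^2}\,x\cdot\nabla\,,\qquad\T\psi:=x\cdot\nabla\psi-\psi\,.
\]
We have $j\ge2$ in Theorem~\ref{Thm:CKN} and $j=-\,(n+d+\widetilde m)/2<-\,4$ in Theorem~\ref{Thm:FD}. Given real numbers $\ca$, $\cb$ and $\cc$, consider the equation
\begin{equation}\label{EL}
\mathcal F(u):=-\,\Lm u+\frac{m\,k}{r^2}\,u+k\,\Big(\cc\,(n+d+2j)-\frac{\ca\,m}{r^2}\Big)\,u^p+k\,(k-1)\,(\cb-4\,\ca\,\cc)\,u^{2p-1}=0\,.
\end{equation}
With $(\ca,\cb,\cc)=(0,4,-1)$, it is the Euler-Lagrange equation of~\eqref{GN}, after normalization. With $\ca=\cc=1$, it is the one of Theorem~\ref{Thm:FD}, and $\cb$ accounts for the Lagrange multiplier.

If $u$ is smooth and positive in an open set $\Omega\subset\R^d\setminus\{0\}$, we define the \emph{pressure variable} $\P:=u^{1-p}$ and
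\[
H:=\P-\ca-\cc\,r^2\,,\qquad S:=\frac{\T H}{r^2}\,,\qquad\eta:=\frac1\P\,\Big(\tfrac12\,\big(|\nabla H|^2-\cb\big)+2\,\cc\,\T H\Big)\,.
\]
Since $u=\P^k$, we have
\[
-\,\Lm u+\frac{m\,k}{r^2}\,u=-\,k\,\P^{k-1}\Big(\Delta\P+\frac m{r^2}\,\T\P+\frac j2\,\frac{|\nabla\P|^2}\P\Big)\,.
\]
Moreover $\Delta\P=\Delta H+2\,d\,\cc$, $\T\P=\T H-\ca+\cc\,r^2$ and $|\nabla\P|^2=2\,\P\,\eta+4\,\cc\,\P+\cb-4\,\ca\,\cc$. Therefore
\begin{equation}\label{FP}
\mathcal F(u)=-\,k\,\P^{k-1}\,\big(\Delta H+m\,S+j\,\eta\big)\,,
\end{equation}
and~\eqref{EL} is equivalent to
\begin{equation}\label{EqH}
\Delta H+m\,S+j\,\eta=0\,.
\end{equation}
Any \emph{linear} function $H$ with $|\nabla H|^2=\cb$ solves~\eqref{EqH}, as each of the three terms vanishes. These are the profiles of Theorems~\ref{Thm:CKN} and~\ref{Thm:FD}.

The linearization of the left-hand side of~\eqref{EqH} with respect to $H$ is
\[
\LL\psi:=\Delta\psi+\frac m{r^2}\,\T\psi+\frac j\P\,\big(\nabla H\cdot\nabla\psi+2\,\cc\,\T\psi-\eta\,\psi\big)\,.
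\]
Up to a term of order zero, $\LL\psi$ is equal to $r^{-m}\,\P^{-j}\,\nabla\cdot(r^m\,\P^j\,\nabla\psi)$, so $\LL$ is symmetric with respect to $\P^j\,d\mu$.

\subsection{Two pointwise identities}

With $H_d=\partial H/\partial x_d$ and $e_d=\nabla x_d$, let us define
\[
\Phi:=\tfrac12\,\big(|\nabla H|^2+\cb\big)\,x_d-H\,H_d\,,\qquad X:=x_d\,\nabla H-H\,e_d
\]
and
\[
\mathsf K:=\|\mathrm D^2H\|^2+2\,m\,S^2+j\,\eta^2\,.
\]

\begin{lemma}\label{Lem:Identities} If $H$ solves~\eqref{EqH} in $\Omega$, then
\begin{equation}\label{Id1}
\LL\Phi=x_d\,\mathsf K
\end{equation}
and
\begin{equation}\label{Id2}
j\,\P^{j-1}H=\P^j\,x_d\,\LL x_d+j\,(j-1)\,\P^{j-2}\,x_d\,\Phi-j\,r^{-m}\,\nabla\cdot\big(r^m\,\P^{j-1}\,x_d\,X\big)\,.
\end{equation}
\end{lemma}

\begin{proof} The definitions give
\begin{equation}\label{X}
x\cdot X=x_d\,\T H\,,\qquad\nabla\cdot X=x_d\,\Delta H\,,\qquad X\cdot\nabla\P=\Phi+x_d\,\P\,\eta\,,
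\end{equation}
as well as $\nabla(\T H)=\mathrm D^2H\,x$ and
\[
\nabla\Phi=\mathrm D^2H\,X+\tfrac12\,\big(|\nabla H|^2+\cb\big)\,e_d-H_d\,\nabla H\,.
\]
Let $\mathcal Xf:=X\cdot\nabla f-H_d\,f$. We compute the three parts of $\LL\Phi$.

\smallskip\noindent 1) We use $\frac12\,\Delta|\nabla H|^2=\|\mathrm D^2H\|^2+\nabla H\cdot\nabla\Delta H$. The two cross terms $\pm\,2\,\nabla H\cdot\nabla H_d$ cancel and we are left with
\[
\Delta\Phi=x_d\,\|\mathrm D^2H\|^2+\mathcal X(\Delta H)\,.
\]
2) The expression of $\nabla\Phi$ shows that $\T\Phi=\mathcal X(\T H)$. Since $\T H=r^2\,S$, the first identity in~\eqref{X} yields
\[
r^{-2}\,\T\Phi=2\,x_d\,S^2+\mathcal XS\,.
\]
3) The expression of $\nabla\Phi$ also shows that $\nabla H\cdot\nabla\Phi=\frac12\,\mathcal X\big(|\nabla H|^2-\cb\big)$. With the last identity in~\eqref{X}, we get
\[
\nabla H\cdot\nabla\Phi+2\,\cc\,\T\Phi=\mathcal X(\P\,\eta)=\P\,\mathcal X\eta+\eta\,\Phi+x_d\,\P\,\eta^2\,.
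\]
Altogether $\LL\Phi=x_d\,\mathsf K+\mathcal X(\Delta H+m\,S+j\,\eta)$, which proves~\eqref{Id1}.

By~\eqref{X} and~\eqref{EqH}, we have $r^{-m}\,\nabla\cdot(r^m\,X)=-\,j\,\eta\,x_d$. Hence
\[
r^{-m}\,\nabla\cdot\big(r^m\,\P^{j-1}\,x_d\,X\big)=\P^{j-1}\,\big(x_d\,H_d-\eta\,x_d^2-H\big)+(j-1)\,\P^{j-2}\,x_d\,\Phi\,.
\]
This is~\eqref{Id2}, because $\LL x_d=j\,(H_d-\eta\,x_d)/\P$.
\end{proof}

\begin{lemma}\label{Lem:Sign} Let $H$ solve~\eqref{EqH}, with either $j>0$ or $j<-\,(n+d)/2$. Then $\mathsf K\ge0$. If $\mathsf K=0$ in a ball, then $H$ is a linear function in this ball and $|\nabla H|^2=\cb$.
\end{lemma}

\begin{proof} If $j>0$, then $\mathsf K$ is a sum of squares. Otherwise, \eqref{EqH} and the Cauchy-Schwarz inequality give
\[
j^2\,\eta^2=(\Delta H+m\,S)^2\le\big(d+\tfrac m2\big)\,\big(\|\mathrm D^2H\|^2+2\,m\,S^2\big)\,,
\]
so that $\mathsf K\ge\big(1-\frac{n+d}{2\,|j|}\big)\,\big(\|\mathrm D^2H\|^2+2\,m\,S^2\big)$. In both cases, $\mathsf K=0$ forces $\mathrm D^2H=0$, $\T H=0$ and $\eta=0$.
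\end{proof}

\section{Existence, a priori estimates and boundary terms}\label{Sec:Estimates}

We call \emph{optimizer} a nontrivial optimal function for~\eqref{GN} if $p<1$, and a minimizer in Theorem~\ref{Thm:FD} if $p>1$. If $u$ is an optimizer, so is $|u|$. For a nonnegative optimizer we write
\[
\Omega:=\{x\ne0\,:\,u(x)>0\}\quad\mbox{and}\quad\Omega_+:=\Omega\cap\{x_d>0\}\,,
\]
and we say that $u$ is \emph{even} if it is even with respect to $x_d$. The letter $C$ stands for constants which may depend on $u$. We use freely the local maximum principle, Harnack's inequality and the interior estimates for uniformly elliptic equations, as they can be found in~\cite{GT,HL}.

\subsection{The porous medium range}

In this subsection $\frac12\le p<1$. If $p=\frac12$, then $u^{2p-1}$ means the characteristic function of $\{u>0\}$. Inequality~\eqref{GN} reads $\N\le\mathsf C^{p+1}\,\D^a\,\M^b$ with $a=(p+1)\,\vartheta/2\in(0,1)$, $b>0$ and $a+b=1+2\,a/n>1$.

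\begin{lemma}\label{Lem:ExistencePM} Inequality~\eqref{GN} holds and has an optimizer. Any nonnegative optimizer belongs to $\mathrm W^{2,q}_{\rm loc}(\R^d\setminus\{0\})$ for all $q<\infty$ and is real analytic in $\Omega$, and $\Omega$ is connected. After a dilation and a multiplication by a constant, it solves~\eqref{EL} almost everywhere with $(\ca,\cb,\cc)=(0,4,-1)$.
\end{lemma}

\begin{proof} By homogeneity and scaling, we have to maximize $\N$ on $\{\D\le1,\ \M\le1\}$. On this set, the Cauchy-Schwarz inequality gives $\int_{r<\rho}|u|^{p+1}\,d\mu\le C\,\rho$. Let $a_0$ and $b_0$ be the exponents obtained from $a$ and $b$ when $n$ is replaced by $d$. On $A=\{R<r<2R\}$, the Gagliardo-Nirenberg inequality
\[
\int_A|u|^{p+1}\,dx\le C\left(\int_A\Big(|\nabla u|^2+\frac{u^2}{r^2}\Big)\,dx\right)^{a_0}\left(\int_A|u|^{2p}\,dx\right)^{b_0}
\]
holds with $C$ independent of $R$. Inserting the weight and summing over dyadic annuli, we find that $\int_{r>R}|u|^{p+1}\,d\mu\le C\,R^{-2a_0m/d}$. Thus $\N$ is bounded on our set and, by Rellich's theorem, it is continuous there for the weak convergence in $\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$. A maximizer exists by lower semicontinuity of $\D$ and $\M$.

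If $p>\frac12$, a nonnegative optimizer is a weak solution of
\begin{equation}\label{ELPM}
\Lm u-\frac{m\,k}{r^2}\,u=f(u):=c_1\,u^{2p-1}-c_2\,u^p\quad\mbox{in}\quad\R^d\setminus\{0\}
\end{equation}
with $c_1$, $c_2>0$, and it is in $\mathrm W^{2,q}_{\rm loc}$ because $f$ is sublinear. If $p=\frac12$, the bound $\M[u+t\,\varphi]\le\M[u]+|t|\,\M[\varphi]$ shows that the distribution $\Lm u-m\,k\,r^{-2}\,u+c_2\,u^p$ is a bounded function. This gives the same regularity. Then~\eqref{ELPM} holds in $\Omega$, and it also holds almost everywhere in $\{u=0\}$, where the derivatives of $u$ vanish. The equation is analytic in $\Omega$, and so is $u$. The two invariances allow us to prescribe $c_1=4\,k\,(k-1)$ and $c_2=k\,(n+d+2j)$.

If $\Omega$ were not connected, $u$ would be the sum of two nontrivial functions $u_1$ and $u_2$ for which $\D$, $\M$ and $\N$ are additive. Since $a+b>1$, we would have $\sum_i\D[u_i]^a\,\M[u_i]^b<\D[u]^a\,\M[u]^b$, and $u$ would not be optimal.
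\end{proof}

From now on, nonnegative optimizers are normalized as in Lemma~\ref{Lem:ExistencePM}.

\begin{lemma}\label{Lem:EstimatesPM} Let $u\ge0$ be an even optimizer. Then $\Omega$ is bounded, $\P+r\,|\nabla\P|$ is bounded in $\Omega$, and $\Phi$ is bounded from above in $\Omega_+$.
\end{lemma}

\begin{proof} We shall use several times that $f(u)\ge-\,C\,u$, so that $\Lm u\ge-\,C\,u$.

\smallskip\noindent\emph{1) The support.} The local maximum principle gives $u(x)\le C\,\|u\|_{\mathrm L^{2p}(B_1(x))}$ for $|x|\ge2$, hence $u\to0$ at infinity. For $|y|$ large, we then have $\Lm u\ge\frac12\,c_1\,u^{2p-1}$ in $B_1(y)$. Since $k\,(2p-1)=k-2$ and $2p-1<1$, the function $\varepsilon\,|x-y|^k$ satisfies the opposite inequality for a small $\varepsilon>0$ independent of $y$. It is larger than $u$ on $\partial B_1(y)$ if $|y|$ is large, and $u(y)=0$ by comparison.

\smallskip\noindent\emph{2) The gradient.} We recall an estimate which is classical in free boundary problems, see~\cite{AP}. Assume that $|y|=1$, $0\le v\le\kappa$ and $|\Lm v|\le\kappa\,v^{2p-1}$ in $B_{1/2}(y)$. Then
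\begin{equation}\label{Gradient}
|\nabla v(y)|\le C_\kappa\,v(y)^p\,.
\end{equation}
Indeed, let $v(y)=\varepsilon^k>0$ and $s(\rho):=\sup_{B_\rho(y)}v$. Harnack's inequality gives $s(\rho)\le C\,\big(\varepsilon^k+\rho^2\,s(2\rho)^{2p-1}\big)$ for $\rho\le1/4$. As $2p-1<1$, an induction on dyadic values of $\rho$ shows that $s(\rho)\le A\,\rho^k$ as long as $\rho\ge\varepsilon$, for a large constant $A$ depending on $\kappa$. The interior gradient estimate in $B_\rho(y)$, with $\rho$ of the order of $\min\{\varepsilon,1/4\}$, proves~\eqref{Gradient}.

Applied to dilates of $u$, this shows that $\nabla\P$ is bounded in $\Omega\cap\{r>\rho\}$ for any $\rho>0$. It only remains to consider a neighborhood of the origin.

\smallskip\noindent\emph{3) Spherical averages near the origin.} With $\nu:=n+2\sigma$, the function $w=r^{-\sigma}u$ solves
\begin{equation}\label{Eqw}
\Delta w+\frac{\nu-d}{r^2}\,x\cdot\nabla w=r^{-\sigma}f(u)\,.
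\end{equation}
Let a bar denote the average on the sphere of radius $r$. From $\D[u]<\infty$ we get $\int_0^1(|\bar w'|^2+r^{-2}\,\bar w^2)\,r^{\nu-1}\,dr<\infty$, and so $\bar w\le C\,r^{1-\nu/2}$. It follows that $(r^{\nu-1}\,\bar w')'$ is integrable at $0$. The limit of $r^{\nu-1}\,\bar w'$ has to be $0$ because $\nu>2$. Hence
\begin{equation}\label{Average}
\bar w'(r)=r^{1-\nu}\int_0^rt^{\nu-1-\sigma}\,\overline{f(u)}(t)\,dt\,.
\end{equation}
Since $f(u)\ge-\,C\,u$, a bound $\bar w\le C\,r^{-\alpha}$ on $(0,1)$ with $0\le\alpha<\nu$ implies $-\,\bar w'\le C\,r^{1-\alpha}$, and then $\bar w\le C\,(1+r^{1-\alpha})$. After finitely many steps, we find that $\bar w$ is bounded. The local maximum principle on annuli gives
\begin{equation}\label{SupAverage}
\sup_{|x|=r}w\le C\sup_{(r/2,\,2r)}\bar w\quad\forall\,r\in(0,1)\,,
\end{equation}
so $w$ is bounded too. By Jensen's inequality, $|\overline{f(u)}|\le C\,\bar u^{2p-1}$. With $\tau:=\sigma/k\in(0,1)$ and $W(r):=\sup_{(0,r)}\bar w$, we deduce from~\eqref{Average} that
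\[
|\bar w'(r)|\le C\,r^{1-2\tau}\,W(r)^{2p-1}\,.
\]
In particular $\bar w$ has a limit $w_0\ge0$ at $r=0$.

\smallskip\noindent\emph{4) The case $w_0=0$.} Here $W\le C\,r^{2-2\tau}\,W^{2p-1}$, that is, $W\le C\,r^{k-\sigma}$. By~\eqref{SupAverage}, $u\le C\,r^k$. We can apply~\eqref{Gradient} to $v(x)=\rho^{-k}\,u(\rho\,x)$ with $\kappa$ independent of $\rho\in(0,1)$. Thus $\P$, $\nabla\P$ and $\Phi$ are bounded.

\smallskip\noindent\emph{5) The case $w_0>0$.} The functions $w(\rho\,x)$ are uniformly bounded and solve~\eqref{Eqw} with a right-hand side which is locally $O(\rho^{2-2\tau})$. As $\rho\to0$, their limit points in $C^1_{\rm loc}(\R^d\setminus\{0\})$ are bounded solutions of the homogeneous equation. A decomposition into spherical harmonics shows that such solutions are constant, so the limit is $w_0$. Since $w_0>0$, Schauder's estimates give the convergence in $C^2_{\rm loc}$. Therefore $\rho^{-\tau}\,\P(\rho\,x)$ and $\rho^{-\tau}H(\rho\,x)$ converge in $C^2_{\rm loc}$ to $w_0^{1/k}\,r^\tau$, and $\P+r\,|\nabla\P|$ is bounded. Moreover
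\[
\rho^{1-2\tau}\,\Phi(\rho\,x)\to-\,w_0^{2/k}\,\tau\,\big(1-\tfrac\tau2\big)\,x_d\quad\mbox{in}\quad C^1(\mathbb S^{d-1})\,.
\]
As $\Phi$ vanishes on $\{x_d=0\}$, it is negative in $\Omega_+$ near the origin.
\end{proof}

\subsection{The fast diffusion range}

In this subsection $p>1$ and~\eqref{Range} holds. Notice that $|j|=2p/(p-1)>d$, which means that the exponent $2p$ is subcritical in dimension $d$.

\begin{lemma}\label{Lem:FD} For any $M>0$ there is an optimizer. Any nonnegative optimizer is positive and real analytic in $\Omega=\R^d\setminus\{0\}$, solves~\eqref{EL} with $\ca=\cc=1$ for some $\cb\in\R$, and satisfies
\begin{equation}\label{EstimatesFD}
1+r^2+r\,|\nabla\P|\le C\,\P\,.
\end{equation}
\end{lemma}

\begin{proof} Let us write $u=r^k\,v(t,\omega)$ with $t=\log r$ and $\omega=x/r$. With $\delta:=(m-\widetilde m)/2$ and $V(t):=\widetilde m\,e^t+m\,e^{-t}$, an integration by parts in $t$ gives
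\[
\mathcal E[u]=\iint\Big(|\nabla v|^2-k\,(k+d-2)\,v^2+\frac{2\,V}{p^2-1}\,|v|^{p+1}\Big)\,e^{\delta t}\,dt\,d\omega
\]
and $\M[u]=\iint|v|^{2p}\,e^{\delta t}\,dt\,d\omega$, where the integrals are taken on $\R\times\mathbb S^{d-1}$. We have $|\delta|<(m+\widetilde m)/2=|j|-d\le2/(p-1)$. The reflection $t\mapsto-\,t$ exchanges $m$ and $\widetilde m$, preserves~\eqref{Range}, and changes $\P(x)$ into $r^2\,\P(x/r^2)$.

\smallskip\noindent\emph{1) Existence.} For any $\varepsilon>0$ we have $v^2\le\varepsilon\,V\,|v|^{p+1}+C_\varepsilon\,V^{-2/(p-1)}$, and $V^{-2/(p-1)}\,e^{\delta t}$ is integrable. Hence $\mathcal E$ is bounded from below, each of its three terms is bounded along a minimizing sequence, and the measures $v^2\,e^{\delta t}\,dt\,d\omega$ are tight. On $Z=(T,T+1)\times\mathbb S^{d-1}$, the Gagliardo-Nirenberg inequality reads
\[
\int_Z|v|^{2p}\le C\,\Big(\int_Z|\nabla v|^2+v^2\Big)^{a_1}\Big(\int_Z|v|^{p+1}\Big)^{b_1}
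\]
with $a_1>0$, $a_1+b_1=1+2\,a_1/d$ and $b_1=2\,a_1\,(|j|-d)/d$. Along the sequence, we obtain
\[
\int_Z|v|^{2p}\,e^{\delta t}\le C\,\exp\Big(-\tfrac{2\,a_1}d\,\big(|j|-d-|\delta|\big)\,|T|\Big)\,,
\]
so the mass is tight as well. Rellich's theorem and lower semicontinuity provide a minimizer. A nonnegative minimizer solves~\eqref{EL}. It is locally bounded in $\R^d\setminus\{0\}$ by subcriticality, positive by the strong maximum principle, and thus analytic.

\smallskip\noindent\emph{2) Estimates.} Because of the reflection, it is enough to prove~\eqref{EstimatesFD} near the origin. For $r=|x|\le1/2$, let $h(y):=r^{-2k}\,u(x+r^2\,y)$ for $y\in B_1$. This function is a subsolution of a uniformly elliptic equation in divergence form, with potential $C\,(1+h^{2p-2})$, and
\[
\int_{B_1}h^{2p}\,dy\le C\,r^{2|j|-2d-m}\,M=C\,r^{\widetilde m}\,M\,.
\]
The potential is therefore bounded in $\mathrm L^{p/(p-1)}(B_1)$, and $p/(p-1)>d/2$. The local maximum principle shows that $h(0)\to0$ as $r\to0$, that is, $u^{p-1}=o(r^{-2})$. For small $r$, it then follows from~\eqref{EL} that
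\[
r^2\,\Lm u\ge m\,|k|\,\big(\tfrac12\,u^p-u\big)\,.
\]
We compare $u(x+r\,y/2)$ in $B_1$ with the Keller-Osserman barrier $A\,(1-|y|^2)^{-2/(p-1)}$, where $A$ is large and independent of $x$. This shows that $u$ is bounded near the origin. Then $|\Lm u|\le C\,u/r^2$, and Harnack's inequality together with the interior gradient estimate gives $r\,|\nabla u|\le C\,u$. This is~\eqref{EstimatesFD}.
\end{proof}

\subsection{Reflections and cut-off functions}

The next two lemmas apply in both ranges.

\begin{lemma}\label{Lem:Reflection} Let $u\ge0$ be an optimizer. After a rotation, the two even functions $u^\pm$ which coincide with $u$ on $\{\pm\,x_d>0\}$ are optimizers, with $\M[u^\pm]=\M[u]$.
\end{lemma}

\begin{proof} As $d\ge2$, some hyperplane through the origin divides $\M[u]$ into two equal parts. We choose it as $\{x_d=0\}$. Then $\M[u^\pm]=\M[u]$, and the value of $\D$, $\N$ or $\mathcal E$ at $u$ is the mean of its values at $u^+$ and $u^-$. This is enough if $p>1$. If $p<1$, we conclude with the concavity of $s\mapsto s^a$.
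\end{proof}

Let $u\ge0$ be an even optimizer. For $i<d$, the functions $R_i:=x_d\,\partial_i\P-x_i\,\partial_d\P$ satisfy $\LL R_i=0$, by the rotation invariance of~\eqref{EqH}. We define
\[
\mathcal V:=\{\Phi\}\quad\mbox{if}\quad p<1\,,\qquad\mathcal V:=\{\Phi+\lambda\,R_i\,:\,\lambda\in\R\,,\ i<d\}\quad\mbox{if}\quad p>1\,.
\]
Every $\Psi\in\mathcal V$ is odd in $x_d$ and satisfies $\LL\Psi=x_d\,\mathsf K$, by Lemma~\ref{Lem:Identities}.

\begin{lemma}\label{Lem:Cutoff} There are Lipschitz functions $\chi_\ell$ with values in $[0,1]$ and compact support in~$\Omega$, which converge pointwise to $1$ in $\Omega$, such that for any $\Psi\in\mathcal V$
\[
\lim_{\ell\to\infty}\ihalf{\Big(\P^j\,\big(\Psi_+^2+x_d^2\big)\,|\nabla\chi_\ell|^2+\P^{j-1}\,x_d\,|X|\,|\nabla\chi_\ell|\Big)}=0\,.
\]
\end{lemma}

\begin{proof} Let $\xi(s):=\min\{(s-1)_+,1\}$. If $p<1$, we take $\chi=\xi(r/\rho)\,\xi(\P/\varepsilon)$. By Lemma~\ref{Lem:EstimatesPM}, the functions $\P$, $\Phi_+$, $x_d$ and $X$ are bounded in $\Omega_+$, and the integral is at most
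\[
C\,\rho^{n-2}+C_\rho\,\varepsilon^{j-2}\,\mu\big(\{\varepsilon<\P<2\,\varepsilon\}\big)\,.
\]
We recall that $j\ge2$, $n>2$ and $\mu(\Omega)<\infty$. It is enough to let $\varepsilon\to0$ and then $\rho\to0$.

If $p>1$, we take $\chi=\xi(r/\rho)\,\xi\big(1/(\rho\,r)\big)$, so that $|\nabla\chi|\le C/r$. By~\eqref{EstimatesFD}, we have $|\Psi|+|x_d|\le C\,\P^2/r$ and $|X|\le C\,\P$. Since $j+4<0$, the integrand is bounded by
\[
C\,\big(r^{-4}\,(1+r^2)^{j+4}+(1+r^2)^j\big)\,.
\]
This function is in $\mathrm L^1(d\mu)$ because $4<n<2\,|j|-4$. We conclude by dominated convergence as $\rho\to0$.
\end{proof}

\section{The second variation and the optimal functions}\label{Sec:Lin}

\subsection{Stability under odd perturbations}

Let $u\ge0$ be an even optimizer. Take $\psi\in C_c^\infty(\Omega)$, odd in $x_d$, and $\varphi=k\,\P^{k-1}\psi$. Each integral in our functionals is a smooth function of $t$ along $u+t\,\varphi$, and its derivative at $t=0$ vanishes by parity. The second order condition for optimality therefore reduces to $\int\varphi\,\mathcal F'(u)\varphi\,d\mu\ge0$. By~\eqref{FP} and~\eqref{EqH}, we have $\mathcal F'(u)\varphi=-\,k\,\P^{k-1}\,\LL\psi$, so that
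\[
-\ihalf{\psi\,(\LL\psi)\,\P^j}\ge0\,.
\]
By density, the corresponding quadratic form is nonnegative on odd Lipschitz functions with compact support in $\Omega$. Let $\Psi$ be smooth and odd in $\Omega$, and let $\chi$ be Lipschitz with compact support in $\Omega$. Choosing $\psi=\chi\,\Psi_+$ in $\Omega_+$ and integrating by parts, we obtain
\begin{equation}\label{Stability}
\ihalf{\chi^2\,\Psi_+\,(\LL\Psi)\,\P^j}\le\ihalf{\Psi_+^2\,|\nabla\chi|^2\,\P^j}\,.
\end{equation}

\begin{proposition}\label{Prop:Alternative} Let $u\ge0$ be an even optimizer. At least one of the following properties holds:
\begin{enumerate}
\item[(A)] $H$ is a linear function in $\Omega$, with $|\nabla H|^2=\cb$;
\item[(B)] $\Psi\le0$ in $\Omega_+$ for all $\Psi\in\mathcal V$, and
\begin{equation}\label{Moment}
\limsup_{\ell\to\infty}\;j\ihalf{\chi_\ell^2\,\P^{j-1}H}\le0\,.
\end{equation}
\end{enumerate}
\end{proposition}

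\begin{proof} Let $\Psi\in\mathcal V$. We know that $\LL\Psi=x_d\,\mathsf K\ge0$ in $\Omega_+$, by Lemmas~\ref{Lem:Identities} and~\ref{Lem:Sign}. From~\eqref{Stability}, Lemma~\ref{Lem:Cutoff} and Fatou's lemma, we deduce that
\[
\ihalf{\Psi_+\,x_d\,\mathsf K\,\P^j}=0\,.
\]
If $\Psi$ is positive somewhere in $\Omega_+$, then $\mathsf K$ vanishes in a ball, where $H$ is linear by Lemma~\ref{Lem:Sign}. Since $H$ is analytic and $\Omega$ is connected, (A) holds.

Otherwise all functions of $\mathcal V$ are nonpositive in $\Omega_+$, and in particular so is $\Phi$. We multiply~\eqref{Id2} by $\chi_\ell^2$ and integrate over $\Omega_+$. The first term on the right-hand side is estimated by~\eqref{Stability} with $\Psi=x_d$. The second one is nonpositive because $j\,(j-1)>0$. In the third one, the vector field vanishes on $\{x_d=0\}$ and we integrate by parts. This gives
\[
j\ihalf{\chi_\ell^2\,\P^{j-1}H}\le\ihalf{\Big(\P^j\,x_d^2\,|\nabla\chi_\ell|^2+2\,|j|\,\P^{j-1}\,x_d\,|X|\,|\nabla\chi_\ell|\Big)}\,,
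\]
and~\eqref{Moment} follows from Lemma~\ref{Lem:Cutoff}.
\end{proof}

\subsection{Optimal functions in the Caffarelli-Kohn-Nirenberg inequalities}

\begin{proof}[Proof of Theorem~\ref{Thm:CKN}] Let $u\ge0$ be an even optimizer of~\eqref{GN}, normalized as in Lemma~\ref{Lem:ExistencePM}. Here $j>0$ and $H=\P+r^2>0$, so~\eqref{Moment} is impossible by Fatou's lemma. Hence (A) holds: $H=2\,x_0\cdot x$ with $|x_0|=1$, that is, $\P=1-|x-x_0|^2$ in $\Omega$. The set $\Omega$ is open and, by continuity of $u$, relatively closed in $B_1(x_0)$. Thus $\Omega=B_1(x_0)$ and
\[
u(x)=\big(1-|x-x_0|^2\big)_+^k\,,
\]
where $x_0$ belongs to the hyperplane $\{x_d=0\}$ because $u$ is even.

Now let $u\ge0$ be any optimizer, without normalization. The functions $u^\pm$ of Lemma~\ref{Lem:Reflection} are of the form $c_\pm\,(|x_\pm|^2-|x-x_\pm|^2)_+^k$, with $x_\pm\ne0$ in $\{x_d=0\}$. They have the same trace on this hyperplane, so $c_+=c_-$, $x_+=x_-$ and $u=u^+$. If $u$ is an optimizer of arbitrary sign, then $|u|$ is of this form. As $|u|$ is continuous and positive in a ball where $u\in\mathrm H^1_{\rm loc}$, the function $u$ does not change sign. Conversely, an optimizer exists, and all functions listed in the theorem are obtained from any one of them by rotations, dilations and multiplications by constants.

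It remains to evaluate~\eqref{GN} at $u=\P^k$ with $\P=(2\,x_1-r^2)_+$. For $q>0$, polar coordinates and the duplication formula for the $\Gamma$ function give
\[
J_q:=\imu{\P^q}=\frac{\Gamma(q+n)\,\Gamma(q+1)}{\Gamma(2q+n+1)}\int_{\mathbb S^{d-1}}(2\,\omega_1)_+^{2q+n}\,d\omega=\frac{\pi^{d/2}\,\Gamma(q+1)\,\Gamma(q+n)}{\Gamma\big(q+1+\frac n2\big)\,\Gamma\big(q+\frac{n+d}2\big)}\,.
\]
We have $\M[u]=J_j$ and
\[
\N[u]=J_{j+1}=\frac{4\,(j+1)\,(j+n)}{(2j+2+n)\,(2j+n+d)}\,J_j\,.
\]
Testing~\eqref{EL} with $u$, we get
\[
\D[u]=k\,(n+d+2j)\,J_{j+1}-2\,k\,j\,J_j=\frac{4\,n\,k^2}{n+4k-2}\,J_j\,.
\]
The value of $\mathsf C$ follows from $j=2k-2$ and $\frac1{p+1}-\frac\vartheta2-\frac{1-\vartheta}{2p}=-\frac\vartheta n$.
\end{proof}

\subsection{The phase transition in the fast diffusion range}

\begin{proof}[Proof of Theorem~\ref{Thm:FD}] For $|x_0|<1$, let $\P_{x_0}(x):=1-2\,x_0\cdot x+r^2$. The function $x_0\mapsto\int_{\R^d}\P_{x_0}^j\,d\mu$ is radial and strictly convex. It is therefore a strictly increasing function of $|x_0|$, and it takes the value $M_c$ at $x_0=0$.

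Let $u\ge0$ be an even optimizer with mass $M$. In case (A) of Proposition~\ref{Prop:Alternative}, we have $\P=\P_{x_0}$, where $|x_0|<1$ because $\P$ is positive. Then $M\ge M_c$, and $M$ determines $|x_0|$.

In case (B), $\Phi+\lambda\,R_i\le0$ in $\Omega_+$ for all $\lambda\in\R$, so $R_i=0$ for all $i<d$. The rotations in the planes $(x_i,x_d)$ generate $\mathrm{SO}(d)$, and $u$ is radial. Moreover $H=\P-\P_0$, and the strict convexity of $s\mapsto s^j$ shows that
\[
G:=\P_0^j-\P^j+j\,\P^{j-1}H\ge0\,,
\]
with equality only where $H=0$. By~\eqref{Moment}, Fatou's lemma and dominated convergence,
\[
\ihalf G\le\tfrac12\,(M_c-M)\,.
\]
Hence $M\le M_c$, and $\P=\P_0$ if $M=M_c$.

We have shown that nonnegative even optimizers are radial if $M<M_c$, and are equal to $\P_{x_0}^k$ with $x_0$ in $\{x_d=0\}$ if $M\ge M_c$. In both cases they are determined by their trace on $\{x_d=0\}$. By Lemma~\ref{Lem:Reflection}, any nonnegative optimizer is therefore even after a rotation. If $u$ is an optimizer of arbitrary sign, then $|u|$ is continuous and positive in $\R^d\setminus\{0\}$, so $u$ does not change sign. Existence was proved in Lemma~\ref{Lem:FD}, and the rotation invariance shows that all functions listed in (ii) are minimizers.
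\end{proof}

\end{document}
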